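\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hF}{h_{\mathrm{F}}}
\newcommand{\hmin}{h_{\mathrm{min}}}
\newcommand{\hess}{h_{\mathrm{ess}}}
\newcommand{\hstab}{h_{\mathrm{stab}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Five Gaps in the Spectrum of the Faltings Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
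We prove that each of the five smallest values of the stable Faltings height on elliptic curves is isolated. The first four are attained precisely when the $j$-invariant is $0$, $1$, a primitive sixth root of unity and a primitive tenth root of unity, respectively. We also show that the essential minimum lies between $-0.74862325$ and $-0.74862296$. Previously two isolated values were known, and numerical experiments had indicated at least four. Both of our bounds for the essential minimum are sharper than the experimental ones.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The stable Faltings height $\hstab(E/K)$ of an elliptic curve $E$ over a number field $K$ depends only on the $j$-invariant $j_E$. We denote it by $\hF(j_E)$ and use the normalization of Deligne \cite{del}, who found its minimum
\[
\hmin=\hF(0)=-0.748752485503\dots.
\]
L\"obrich \cite{loe} proved that $\hF(\alpha)\geq\hmin+4.601\cdot10^{-18}$ for every algebraic number $\alpha\neq0$. Thus the spectrum of $\hF$ begins with a gap, and one would like to know how many more there are.

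This question is governed by the \emph{essential minimum} $\hess$, the infimum of all $c$ such that $\hF(\alpha)\leq c$ for infinitely many $\alpha$. Every value below $\hess$ is isolated, while Burgos Gil, Menares, Qu and Sombra \cite{bmqs} showed that the values are dense in $[\hess,\infty)$. The strongest previous result on isolated values is the following.

\begin{theorem}[Burgos Gil, Menares, Rivera-Letelier \cite{bmr}]
The second smallest value of $\hF$ is $\hF(1)$, and
\[
-0.748629\leq \hF(1)<\hess\leq-0.748622 .
\]
\end{theorem}

Let $\zeta_n$ denote a primitive $n$-th root of unity and let $\beta$ be a zero of
\begin{equation}\label{beta}
z^8-2z^7+2z^6-z^5+z^4-z^3+z^2-z+1 .
\end{equation}
The smallest values after $\hmin$ that were found in \cite{bmr} are
\begin{align*}
\hF(1)&=-0.74862817\dots, & \hF(\zeta_6)&=-0.74862517\dots,\\
\hF(\zeta_{10})&=-0.74862366\dots, & \hF(\beta)&=-0.74862330\dots.
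\end{align*}
The numerical experiments reported there indicate that $\hF(\zeta_6)$ and $\hF(\zeta_{10})$ are the third and fourth minima, and the authors remark that their method could confirm this for $\zeta_6$. The experiments also place $\hess$ in $[-0.74862345,-0.74862278]$. This interval contains $\hF(\beta)$, so they leave open whether there is a fifth isolated value. We establish the predicted minima and show that there is.

\begin{theorem}\label{gaps}
We have $\hF(0)<\hF(1)<\hF(\zeta_6)<\hF(\zeta_{10})$, and every elliptic curve $E/K$ whose $j$-invariant is not conjugate to $0$, $1$, $\zeta_6$ or $\zeta_{10}$ satisfies
\[
h(E/K)\geq\hstab(E/K)>-0.74862364>\hF(\zeta_{10}).
\]
Moreover, $\hF(\beta)<\hess$. In particular, $\hF$ attains a fifth minimum, and each of its first five minima is followed by a gap.
\end{theorem}

Here $h(E/K)$ is the Faltings height over $K$, which is never smaller than the stable one. The key ingredient is a lower bound in terms of the root discriminant $\delta(\alpha)$ of the field $\Q(\alpha)$.

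\begin{theorem}\label{lower}
If $\alpha$ is not conjugate to $0$, $1$, $\zeta_6$ or $\zeta_{10}$, then
\[
\hF(\alpha)>-0.74862325-1.19\cdot10^{-5}\,\delta(\alpha)^{-2}.
\]
Furthermore, $\hess>-0.74862325$.
\end{theorem}

It was observed in \cite{bmr} that the archimedean part of the height is close to a linear combination of $1$, $|j|^{2/3}$ and $\re j$ near the unit disc. In Section 3 we derive the version of this that we need from hypergeometric series. In the variable $w=j^{1/3}$ one obtains the cubic potential of the normal matrix model, whose equilibrium measure is known to fill a hypotrochoid \cite{ef,bk}. In Section 4 we compare this measure with small discs around the cube roots of the conjugates of $\alpha,0,1,\zeta_6,\zeta_{10}$, which gives Theorem \ref{lower} from a closed formula. The use of resultants in such problems goes back to Smyth \cite{smy}. Combining them with the logarithmic energy is an idea of Orloski, Sardari and Smith \cite{oss} for the trace problem. Replacing points by discs is Onsager's device from electrostatics, see \cite{ln} and, in the context of heights, \cite{frl}. In Section 5 we deduce Theorem \ref{gaps} by treating the fields of small root discriminant.

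In the other direction, we have

\begin{theorem}\label{upper}
The essential minimum satisfies $\hess<-0.74862296$.
\end{theorem}

We prove this in Section 6 by constructing a limit distribution of algebraic integers. Hence $\hess$ equals $-0.748623$ when rounded to six decimal places. By \cite[Theorem 2]{bmr}, we have $\hF(\zeta_n)>\hess$ unless $n\in\{1,6,10,14,15,22\}$. We can decide all of these cases but one.

\begin{corollary}\label{roots}
We have $\hF(\zeta_n)<\hess$ for $n\in\{1,6,10\}$ and $\hF(\zeta_n)>\hess$ for $n\notin\{1,6,10,14\}$.
\end{corollary}

These results fall short of a complete description of the spectrum. We could not determine $\hess$ exactly, and we do not know whether $\hF(\beta)$ is the fifth minimum or whether there is a sixth isolated value.

\section{Definitions and Preliminaries}

For an algebraic number $\alpha$ we write $Q_\alpha\in\Z[z]$ for its minimal polynomial, $d$ for its degree, $a\geq1$ for the leading coefficient of $Q_\alpha$ and $z_1,\dots,z_d$ for the complex zeros of $Q_\alpha$. Since $\disc Q_\alpha$ is the discriminant of an order in $\Q(\alpha)$, we have $|\disc Q_\alpha|\geq\delta(\alpha)^d$.

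Let $\varrho=e^{2\pi i/3}$, let $\Delta=(2\pi)^{12}\eta^{24}$ be the modular discriminant, and put
\[
V(\tau)=-\tfrac1{12}\log\left(|\Delta(\tau)|\im(\tau)^6\right).
\]
If $j(\tau_i)=z_i$, then (see \cite[\S2, \S3]{loe} or \cite[\S3]{bmr})
\[
\hF(\alpha)=\frac{\log a}{12d}+\frac1d\sum_{i=1}^dV(\tau_i)+\frac12\log\pi .
\]
As the values of interest are very close together, we rescale.

\begin{definition}
Let $N=96\cdot1728=165888$. We define continuous functions $G$ and $g$ on $\C$ by $G(j(\tau))=N(V(\tau)-V(\varrho))$ and $g=G-21.6184$, and we set
\[
H(\alpha)=\frac{13824\log a}{d}+\frac1d\sum_{i=1}^dg(z_i).
\]
\end{definition}

With this notation,
\begin{equation}\label{scale}
\hF(\alpha)=h_*+\frac{H(\alpha)}N,\qquad h_*=\hmin+\frac{21.6184}{N}=-0.74862216625\dots.
\end{equation}
We will often use the non-negative function
\[
D(R)=R-1-\log R=(R-1)^2\int_0^1\frac{t\,dt}{1+t(R-1)}\qquad(R>0).
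\]
The quotient $D(R)/(R-1)^2$ is decreasing. It exceeds $0.3$ for $R\leq2$ and $0.179$ for $R\leq4$, and it is at least $1/(2R)$ for $R\geq1$.

We need three known results. The first concerns discriminants and is unconditional.

\begin{proposition}[see \cite{odl,dyd}]\label{fields}
The smallest absolute values of discriminants of number fields of degree $3,4,5,6,7$ are $23$, $117$, $1609$, $9747$, $184607$. For fields of degree $2,4,6$ with a real place they are $5$, $275$, $28037$. Every field of degree at least $8$ has root discriminant greater than $5.5$.
\end{proposition}

Next, write $\langle\mu,\nu\rangle=\iint\log|w-w'|\,d\mu(w)\,d\nu(w')$. If $\mu$ and $\nu$ are compactly supported positive measures on $\C$ with finite energy and equal mass, then by \cite[Lemma I.1.8]{st}
\begin{equation}\label{hodge}
2\langle\mu,\nu\rangle\geq\langle\mu,\mu\rangle+\langle\nu,\nu\rangle .
\end{equation}
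The third result is due to Smith \cite{smi} and to Orloski and Sardari \cite{os}. We use it in the following form.

\begin{proposition}[{\cite[Theorem B]{bmqs}}]\label{sos}
Let $\mu$ be a compactly supported probability measure on $\C$, invariant under complex conjugation, with $\int\log|P|\,d\mu\geq0$ for all non-zero $P\in\Z[z]$. Then there are distinct algebraic integers $\alpha_n$ such that the mean of any continuous function of logarithmic growth over the conjugates of $\alpha_n$ tends to its integral against $\mu$. In particular, $H(\alpha_n)\to\int g\,d\mu$.
\end{proposition}

\section{An Estimate for the Archimedean Part}

In this section we write $R=|z|^{2/3}$, $x=\re z$ and $\xi=z/1728$. Consider the series
\begin{align*}
F_1&={}_2F_1\left(\tfrac1{12},\tfrac1{12};\tfrac23;\xi\right)=1+\tfrac1{96}\xi\left(1+\tfrac{169}{480}\xi+\cdots\right),\\
F_2&={}_2F_1\left(\tfrac5{12},\tfrac5{12};\tfrac43;\xi\right)=1+\tfrac{25}{192}\xi+\cdots.
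\end{align*}
Both have positive, decreasing coefficients, so their tails are bounded by geometric series.

\begin{lemma}\label{series}
Let $\kappa=3072\pi^6/\Gamma(1/3)^{12}$, which is $21.615608$ to six decimal places. For $|z|<1728$ we have
\[
G(z)=-\frac N2\log\left(1-\frac{2Y}N\right),\qquad\text{where}\quad Y=\kappa R|F_2|^2-\frac N2\left(|F_1|^2-1\right).
\]
\end{lemma}

\begin{proof}
The classical identity $\eta^2=j^{-1/12}\,{}_2F_1(\frac1{12},\frac5{12};1;1728/j)$ (see \cite[\S5.4]{zag}) shows that $\eta^2$, as a function of $\xi=j/1728$, solves the hypergeometric equation with parameters $(\frac1{12},\frac1{12};\frac23)$. By modularity, so does $\tau\eta^2$. Near $\xi=0$ the solutions are spanned by $F_1$ and $\xi^{1/3}F_2$.

Put $\omega=(\tau-\varrho)/(\tau-\bar\varrho)$, so that $\omega^3$ is a power series in $\xi$ with a simple zero. The solution $(\tau-\varrho)\eta^2$ vanishes at $\varrho$ and is therefore a multiple of $\xi^{1/3}F_2$. Dividing by $\omega$, we see that $(\tau-\bar\varrho)\eta^2$ is a power series in $\xi$, hence a multiple of $F_1$. Now $e^{-2V}$ is proportional to $|\eta|^4\im\tau$, and $2\sqrt3\im\tau=|\tau-\bar\varrho|^2-|\tau-\varrho|^2$. Thus
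\[
e^{-2G/N}=|F_1|^2-cR|F_2|^2,\qquad c=\lim_{\tau\to\varrho}|\omega|^2|j(\tau)|^{-2/3},
\]
near $z=0$, and by real analytic continuation for all $|z|<1728$. Finally, we have $|j'''(\varrho)|=162\,\Gamma(1/3)^{18}/\pi^9$ by \cite[\S2.3]{bmr}, which gives $c=\pi^6/(27\,\Gamma(1/3)^{12})=2\kappa/N$.
\end{proof}

\begin{proposition}\label{approx}
\begin{itemize}
\item[(i)] For $0<|z|\leq8$ we have
\[
|g(z)-21.62(R-1)+0.997x|\leq0.0006+0.1D(R).
\]
\item[(ii)] For $|z|\geq8$ we have $g(z)\geq19\log|z|$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Here $R\leq4$ and $|z|\leq2R$. Expanding first the two series and then the logarithm in Lemma \ref{series}, we obtain
\begin{align*}
\left|Y-\kappa R+x-25\kappa Rx/N\right|&\leq2.2\cdot10^{-4}|z|^2,\\
\left|G-Y-(\kappa^2R^2-2\kappa Rx)/N\right|&\leq10^{-5}|z|^2 .
\end{align*}
Hence $G$ differs from $\kappa R+\kappa^2R^2/N-(1-23\kappa R/N)x$ by at most $0.00023R^3$. We have $\kappa^2/N=0.0028165\dots$ and $23\kappa/N=0.0029969\dots$. Put $u=R-1$, so that $R^{3/2}\leq1+\frac73|u|$ and $R^3\leq1+3|u|+6u^2$. Then the left-hand side in (i) is at most
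\begin{multline*}
0.00003+0.0013|u|+0.0029u^2+0.003|u|R^{3/2}+0.00023R^3\\
\leq0.00026+0.005|u|+0.0113u^2 .
\end{multline*}
This is at most $0.0006+0.03u^2$ for all $u$, and at most $0.0006+0.0179u^2$ for $u\geq1$. The lower bounds for $D$ from Section 2 now give (i).

(ii) Let first $8\leq|z|\leq512$, that is, $4\leq R\leq64$. Then $|F_1-1|\leq\frac{27}{19}|z|/N$ and $|F_2-1|\leq\frac{25}{192}\cdot\frac8{19}$, whence
\[
G\geq Y\geq19.3R-1.43R^{3/2}.
\]
The right-hand side is concave in $R$. It exceeds $65$ at $R=4$ and $500$ at $R=64$. It is therefore greater than $61.2+7.125(R-4)\geq28.5\log R+21.62$, which proves the claim in this range.

By Masser \cite[Lemma 3.2]{mas}, see also \cite[\S2.3]{bmr}, the critical points of $V$ lie over $j=0$ and $j=1728$. The product formula for $\Delta$ gives $G(1728)>1700$, and $G$ tends to infinity with $|z|$. Hence $G>500$ for all $|z|\geq512$, which suffices as long as $\log|z|\leq25$.

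If $\log|z|>25$, we write $z=j(\tau)$ with $\tau$ in the fundamental domain and $y=\im\tau$. By \cite[Lemma 3.2]{loe} we have $\log|z|<2\pi y+7.09$, so $y>2$. Then $\prod_{n\geq1}|1-e^{2\pi in\tau}|$ is smaller than its value $1.004\dots$ at $\varrho$, and
\[
V(\tau)-V(\varrho)\geq\frac\pi6\Bigl(y-\frac{\sqrt3}2\Bigr)-\frac12\log\frac{2y}{\sqrt3}\geq\frac y{12}.
\]
Thus $G\geq13824y>19\log|z|+22$.
\end{proof}

For a unit $\alpha$ with trace $s$ we put
\[
X(\alpha)=\frac1d\sum_{i=1}^d|z_i|^{2/3}-1=\frac1d\sum_{i=1}^dD\left(|z_i|^{2/3}\right)\geq0 .
\]
If $|z_i|\leq8$ for all $i$, then Proposition \ref{approx} (i) yields
\begin{equation}\label{unit}
21.52X(\alpha)-0.0006\leq H(\alpha)+0.997\,\frac sd\leq21.72X(\alpha)+0.0006 .
\end{equation}

\section{Proof of Theorem \ref{lower}}

We fix parameters $r\geq1$ and $0<k\leq\frac17$ and define
\[
\eps=\frac{2k}{3r},\qquad T=r^2(1-2k^2),\qquad
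\mathcal E=r^4\left(\frac32-\frac{14}3k^2+3k^4\right)-T^2\log r^2 .
\]
Let $\Psi(w)=|w|^2-\eps\re w^3$. The map $\phi(\omega)=r(\omega+k\omega^{-2})$ is univalent on $|\omega|\geq1$. The complement $\Omega$ of $\phi(\{|\omega|>1\})$ is a compact set of area $\pi T$ containing $0$. Let $\nu$ be $1/\pi$ times the area measure on $\Omega$. We define $f=\Psi$ on $\Omega$, and for $|\omega|>1$
\[
f(\phi(\omega))=T\log|\omega|^2+r^2\left(1-k^2+\left(\tfrac43k-2k^3\right)\re\omega^{-3}-\tfrac23k^4\re\omega^{-6}\right).
\]

\begin{lemma}\label{plasma}
\begin{itemize}
\item[(i)] We have $f(w)\leq\Psi(w)$ for $|w|\leq2$.
\item[(ii)] For distinct $w_1,\dots,w_m\in\C$ and positive $\sigma_1,\dots,\sigma_m$ with sum $T$ we have
\[
2\sum_i\sigma_if(w_i)\geq\mathcal E+2\sum_{i\neq l}\sigma_i\sigma_l\log|w_i-w_l|+\sum_i\sigma_i^2\left(\log\sigma_i-\tfrac32\right),
\]
where the middle sum runs over ordered pairs.
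\end{itemize}
\end{lemma}

\begin{proof}
(i) With $\lambda=|\omega|^2\geq1$, direct expansion gives
\begin{equation}\label{diff}
r^{-2}(\Psi-f)(\phi(\omega))=D(\lambda)+k^2D(\lambda^{-2})-\tfrac23k(\lambda-1)^2(\lambda+2)\re\omega^{-3}.
\end{equation}
If $|\phi(\omega)|\leq2$, then $\lambda\leq(2+k)^2<5$, and so $\frac43k(\lambda+2)\leq\sqrt\lambda$. Since $D(\lambda)\geq(\lambda-1)^2/(2\lambda)$, the right-hand side of \eqref{diff} is non-negative.

(ii) The right-hand side of \eqref{diff} vanishes to second order at $\lambda=1$. Hence $f$ is continuously differentiable, and its distributional Laplacian is $4$ times the indicator function of $\Omega$. At infinity, $f(w)=2T\log|w|+c+o(1)$ with $c=r^2(1-k^2)-T\log r^2$. Liouville's theorem gives
\[
f(w)=c+2\int\log|w-w'|\,d\nu(w').
\]
By Green's formula,
\[
\int|w|^2d\nu=r^4\left(\tfrac12-k^2-k^4\right),\qquad\int w^3d\nu=r^5(k-3k^3).
\]
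It follows that $2cT+2\langle\nu,\nu\rangle=cT+\int\Psi\,d\nu=\mathcal E$.

Let $\nu_i$ be $1/\pi$ times the area measure on the disc of radius $\sqrt{\sigma_i}$ around $w_i$. Then $\mu=\sum_i\nu_i$ has mass $T$, and \eqref{hodge} shows that
\[
\int f\,d\mu=cT+2\langle\mu,\nu\rangle\geq\tfrac12\mathcal E+\langle\mu,\mu\rangle .
\]
As $f-|w|^2$ is superharmonic, we have $\int f\,d\nu_i\leq\sigma_if(w_i)+\frac12\sigma_i^2$. Moreover, $\langle\nu_i,\nu_i\rangle=\sigma_i^2(\frac12\log\sigma_i-\frac14)$. For $i\neq l$, subharmonicity gives $\langle\nu_i,\nu_l\rangle\geq\sigma_i\sigma_l\log|w_i-w_l|$, whether or not the discs overlap. Together these prove (ii).
\end{proof}

For an algebraic number $\alpha\neq0$ of degree $d$, let $\bar f(\alpha)$ be the mean of $f$ over the $3d$ zeros of $Q_\alpha(w^3)$, and for $x>0$ put
\[
S(x,\alpha)=\frac{x^2}{3d}\left(\log\frac{3x\,\delta(\alpha)^2}{d}-\frac32\right).
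\]

\begin{lemma}\label{arith}
Let $\alpha,\alpha_1,\dots,\alpha_n$ be non-zero and pairwise non-conjugate, where $n\geq0$ and the $\alpha_i$ are algebraic integers. Put $\alpha_0=0$ and $d_i=\deg\alpha_i$. If $b,x_0,\dots,x_n$ are positive with sum $T$, then
\begin{multline*}
2b\bar f(\alpha)\geq\mathcal E+x_0^2\left(\log x_0-\tfrac32\right)+\sum_{i=1}^n\left(S(x_i,\alpha_i)-2x_i\bar f(\alpha_i)\right)\\
+S(b,\alpha)+\frac{4b}{3d}\left(\sum_{i=0}^n\frac{x_i}{d_i}\log|\Res(Q_\alpha,Q_{\alpha_i})|-T\log a\right).
\end{multline*}
\end{lemma}

\begin{proof}
We apply Lemma \ref{plasma} (ii) to the origin with weight $x_0$, the zeros of $Q_{\alpha_i}(w^3)$ with weight $x_i/(3d_i)$ for $i\geq1$, and the zeros of $Q_\alpha(w^3)$ with weight $b/(3d)$. Note that $f(0)=0$.

The product of $|w-w'|$ over the ordered pairs of distinct zeros of $Q_\alpha(w^3)$ is
\[
27^d\prod_l|z_l|^2\prod_{l\neq m}|z_l-z_m|^3\geq(3\delta(\alpha))^{3d}a^{-6d}.
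\]
Together with the diagonal terms, these pairs contribute at least $S(b,\alpha)-\frac{4b^2}{3d}\log a$. In the same way, $\alpha_i$ contributes at least $S(x_i,\alpha_i)$ for $i\geq1$. For $i\geq0$, the pairs with one point belonging to $\alpha$ and one to $\alpha_i$ contribute exactly
\[
\frac{4bx_i}{3dd_i}\left(\log|\Res(Q_\alpha,Q_{\alpha_i})|-d_i\log a\right).
\]
The remaining pairs contribute positive multiples of $\log|\Res(Q_{\alpha_i},Q_{\alpha_l})|\geq0$.
\end{proof}

Now we choose the parameters. The next proposition keeps some terms that we will need in Section 5.

\begin{proposition}\label{key}
Suppose that $\alpha$ is not conjugate to $0$, $1$, $\zeta_6$ or $\zeta_{10}$. Then
\begin{multline*}
H(\alpha)\geq-0.1786-L(d,\delta(\alpha))\\
+\frac1d\left(12\log|aQ_\alpha(0)|+0.5\log|Q_\alpha(1)|+0.21\log|Q_\alpha(\zeta_6)|^2\right),
\end{multline*}
where, with the constant $b=0.1226295\dots$ defined in the proof,
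\[
L(d,\delta)=\frac{21.52\,b}{6d}\left(\frac32-\log\frac{3b\delta^2}d\right).
\]
\end{proposition}

\begin{proof}
We take $r^2=1.085$ and $\eps=0.997/21.52$, so that $k^2=0.0052398\dots$ and $T=1.0736295\dots$. We claim that
\begin{equation}\label{minorant}
g(w^3)\geq21.52(f(w)-1)+0.2\log|w|-0.0006\qquad(w\neq0).
\end{equation}
For $|w|\leq2$ this follows from Proposition \ref{approx} (i) and Lemma \ref{plasma} (i). If $|w|>2$, then $w=\phi(\omega)$ with $|\omega|>1.8$, and so $|w|\geq r(1-k/1.8^3)|\omega|\geq|\omega|$. Hence $f(w)\leq2T\log|w|+1.19$. The right-hand side of \eqref{minorant} is then at most $47\log|w|+4.1\leq57\log|w|$, and Proposition \ref{approx} (ii) applies.

The mean of $\log|w|$ over the zeros of $Q_\alpha(w^3)$ is at least $-(\log a)/(3d)$. Averaging \eqref{minorant} therefore gives
\begin{equation}\label{Hf}
H(\alpha)\geq21.52(\bar f(\alpha)-1)-0.0006+13823\,\frac{\log a}d .
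\end{equation}
We apply Lemma \ref{arith} with $(\alpha_1,\alpha_2,\alpha_3)=(1,\zeta_6,\zeta_{10})$ and
\[
(x_0,x_1,x_2,x_3)=(0.874,\ 0.035,\ 0.03,\ 0.012),\qquad b=T-0.951 .
\]
For $i=1,2,3$ we have $\delta(\alpha_i)^2=1,\,3,\,5^{3/2}$, and $\bar f(\alpha_i)\leq1-\eps/d_i$ by Lemma \ref{plasma} (i). Up to errors below $10^{-7}$,
\begin{align*}
\mathcal E&=1.6431126, & x_0^2(\log x_0-\tfrac32)&=-1.2486889,\\
\sum_{i=1}^3S(x_i,\alpha_i)&=-0.0021037, & \sum_{i=1}^32x_i(1-\eps/d_i)&=0.1490891 .
\end{align*}
Thus the terms in the first line of Lemma \ref{arith} add up to more than $0.2432305$. Since
\[
21.52\left(\frac{0.2432305}{2b}-1\right)>-0.178,
\]
the proposition follows from \eqref{Hf}. Here we used that the logarithm of the $i$-th resultant receives the coefficient $\frac23\cdot21.52\,x_i/(dd_i)$, and that the coefficient of $\log a$ remains larger than $13800/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
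The function $v\mapsto v(\frac32-\log(v\delta^2))$ has maximum $\sqrt e/\delta^2$. Taking $v=3b/d$, and using $\delta\geq1$ for the second estimate, we find
\begin{equation}\label{loss}
L(d,\delta)\leq\frac{1.972}{\delta^2}\qquad\text{and}\qquad L(d,\delta)\leq\frac{0.44(2.5+\log d)}d .
\end{equation}
The three logarithms in Proposition \ref{key} are non-negative. By \eqref{scale}, the first estimate gives the first claim, because $h_*-0.1786/N=-0.748623242\dots$. By the Northcott property of $\hF$, the degree tends to infinity along any sequence of distinct algebraic numbers of bounded height. The second estimate therefore gives
\begin{equation}\label{esslow}
\hess\geq h_*-0.1786/N>-0.74862325 .\qedhere
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{gaps}}

We call $\alpha$ \emph{exceptional} if $H(\alpha)\leq-0.244$ and $\alpha$ is not conjugate to $0$, $1$, $\zeta_6$ or $\zeta_{10}$. Our aim is to show that no such number exists. The idea is that an exceptional number has a small root discriminant, hence a small degree, and that its conjugates lie so close to the unit circle that few minimal polynomials remain. We divide the argument into three lemmas. Throughout we write $Q=Q_\alpha$, $X=X(\alpha)$ and $s$ for the trace of $\alpha$.

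\begin{lemma}\label{reduce}
An exceptional number $\alpha$ is a unit with
\begin{equation}\label{small}
21.52X\leq0.997\,s/d-0.2434
\end{equation}
and $(d,s)\in\{(2,1),(3,1),(4,1),(4,2),(6,2)\}$. If $d\geq4$, then $\alpha$ has no real conjugate. If $d=6$, then $Q(1)=|Q(\zeta_6)|=1$.
\end{lemma}

\begin{lemma}\label{four}
There is no exceptional number of degree at most $4$.
\end{lemma}

\begin{lemma}\label{six}
There is no exceptional number of degree $6$.
\end{lemma}

We first deduce the theorem from these lemmas.

\begin{proof}[Proof of Theorem \ref{gaps}]
We have $H(0)=-21.6184$. By \eqref{unit}, the values $H(1)$, $H(\zeta_6)$, $H(\zeta_{10})$ lie within $0.0006$ of $-0.997$, $-0.4985$, $-0.24925$. By the lemmas, $H>-0.244$ away from the conjugates of these four numbers. The first assertion follows from \eqref{scale}, since
\[
h_*-0.24865/N<-0.74862364<h_*-0.244/N .
\]
Up to errors below $2\cdot10^{-5}$, the zeros of \eqref{beta} are
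\begin{equation}\label{zeros}
\begin{gathered}
0.97169\pm0.45804i,\qquad0.77973\pm0.85548i,\\
-0.04654\pm0.88987i,\qquad-0.70489\pm0.56363i .
\end{gathered}
\end{equation}
The logarithms of their absolute values are approximately $0.07161$, $0.14627$, $-0.11532$ and $-0.10257$. No proper non-empty subsum of these vanishes, so \eqref{beta} is irreducible. We also obtain $X(\beta)<0.002812$, and \eqref{unit} gives $H(\beta)<-0.1875$. Hence $\hF(\zeta_{10})<\hF(\beta)<\hess$ by \eqref{esslow}. Only finitely many algebraic numbers have height below a given number smaller than $\hess$, which implies the last assertion.
\end{proof}

\begin{remark}
If $\alpha$ attains the fifth minimum, then $L(d,\delta(\alpha))\geq0.0089$. By \eqref{loss}, this forces $\delta(\alpha)<15$ and $d<430$. Identifying the fifth minimum is thus a finite problem.
\end{remark}

Now we prove the three lemmas.

\begin{proof}[Proof of Lemma \ref{reduce}]
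Proposition \ref{key} shows that
\begin{equation}\label{budget}
12\log|aQ(0)|+0.5\log|Q(1)|+0.21\log|Q(\zeta_6)|^2\leq d\bigl(L(d,\delta(\alpha))-0.0654\bigr).
\end{equation}
By \eqref{loss} we get $\delta(\alpha)<5.5$. Since $5.5^6<28037$ and $5.5^7<184607$, Proposition \ref{fields} implies that $d\leq6$, and that $\alpha$ has no real conjugate if $d=6$. Again by \eqref{loss}, the right-hand side of \eqref{budget} is now less than $2$, so $\alpha$ is a unit. For $d=6$ it is even less than $0.15$, because $L(6,9747^{1/6})<0.0902$. As $2$ is not a norm from $\Z[\zeta_6]$, we conclude that $Q(1)=|Q(\zeta_6)|=1$ in this case.

The values of $g(z)-21.62\log|z|^{2/3}$ at the conjugates of $\alpha$ add up to $dH(\alpha)<0$. By Proposition \ref{approx}, this function exceeds $9.5$ for $|z|\geq8$. For $|z|\leq8$ and $u=|z|^{2/3}-1$ it is at least $3.85u^2-2.34|u|-1.001>-1.4$. Hence all conjugates satisfy $|z_i|<8$, and \eqref{unit} gives \eqref{small}. In particular $s/d>0.244$. It follows that $d\geq2$. If $d=2$, then $\alpha$ is real, as it would otherwise be a root of unity of order $6$.

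To bound $s$ from above, we apply Lemma \ref{arith} with $r=\frac76$, $k=0.14$, $n=0$ and $x_0=\frac23$. Now $\eps=0.08$, $b=0.641088\dots$ and $\mathcal E=2.084352\dots$. Lemma \ref{plasma} (i) gives $\bar f(\alpha)\leq1+X-0.08s/d$, and therefore
\[
X\geq0.08\,\frac sd-c,\qquad c=0.03487-\frac b{6d}\left(\log\frac{3b\,\delta(\alpha)^2}d-\frac32\right).
\]
Together with \eqref{small} this yields $0.7246\,s/d\leq21.52c-0.2434$. Proposition \ref{fields} leads to the following bounds.
\[
\begin{array}{c|cccccc}
d&2&3&4&4,\text{ with a real place}&5&6\\ \hline
\delta(\alpha)^d\geq&5&23&117&275&1609&9747\\
c<&0.0312&0.0297&0.0309&0.0195&0.0243&0.0274\\
s/d<&0.60&0.55&0.59&0.244&0.39&0.48
\end{array}
\]
Since $s/d>0.244$, only the stated cases remain.
\end{proof}

\begin{proof}[Proof of Lemma \ref{four}]
If $d=2$, then $Q=z^2-z-1$ and $X>0.05$, contradicting \eqref{small}.

Let $d=3$ and $t_i=\log|z_i|$. By \eqref{small} we have $\sum_iD(e^{2t_i/3})=3X<0.0125$. Now $D(e^{2t/3})\geq t^2/5$ whenever the left-hand side is at most $0.04$. Thus $\sum_it_i^2<\frac1{16}$, and the traces of $\alpha$ and $\alpha^{-1}$ differ by at most $2\sum_i\sinh|t_i|<1$. Both traces are therefore equal to $1$. But then $Q=z^3-z^2\pm(z-1)$, which is reducible.

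Let $d=4$. We can write
\[
Q=z^4-sz^3+Az^2-pz+1=(z^2-ue^tz+e^{2t})(z^2-ve^{-t}z+e^{-2t})
\]
with $u,v\in(-2,2)$ and $t\geq0$. If $t=0$, then $\alpha$ is a quartic root of unity with positive trace, so it has order $10$. Hence $t>0$. Since $X\geq\frac29t^2$, inequality \eqref{small} gives $t\leq0.035$ for $s=1$ and $t\leq0.231$ for $s=2$. In particular $y=2\cosh2t$ lies in $(2,2.22)$. From $s+p=2(u+v)\cosh t$ and $s-p=2(u-v)\sinh t$ we obtain $|s-p|\leq8\sinh t$ and
\[
A=y+uv=y+\frac{(s+p)^2}{4(y+2)}-\frac{(s-p)^2}{4(y-2)} .
\]
If $p=s$, then $2+s^2/4<A<2.22+s^2/4$, which is impossible for an integer $A$. Otherwise $s=2$ and $p\in\{1,3\}$. Then $A<1.09+(2+p)^2/16<p+1$, contradicting $A-p=Q(1)\geq1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{six}]
Let $e^{t_1},e^{t_2},e^{t_3}$ be the absolute values of the three pairs of conjugates, so that $t_1+t_2+t_3=0$. By convexity and \eqref{small},
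\[
e^{2t_i/3}+2e^{-t_i/3}-3\leq3X<0.0125 ,
\]
and therefore $|t_i|<\frac15$. Thus $(t_1,t_2,t_3)$ lies in the convex hull of the permutations of $(\frac15,0,-\frac15)$. It follows that the integers $P_n=\sum_{i=1}^6z_i^n$ satisfy $|P_n|\leq2+4\cosh(n/5)$. In particular
\begin{equation}\label{powers}
|P_n|\leq|n|+3\qquad\text{for }4\leq|n|\leq7 .
\end{equation}
In the same way $|P_1-P_{-1}|\leq8\sinh\frac15<2$. Hence
\[
Q=z^6-2z^5+Az^4-Bz^3+Cz^2-pz+1\qquad\text{with }p\in\{1,2,3\}.
\]
The conditions $Q(1)=1$ and $|Q(\zeta_6)|=1$ read
\[
A-B+C=p+1,\qquad(2p-B-1)^2+3(p-2+A-C)^2=4 .
\]
They have six solutions $(A,B,C)$ for each $p$. We list each of them with a power sum, obtained from Newton's identities, that violates \eqref{powers}.
\[
\begin{array}{ll|ll|ll}
\multicolumn{2}{c|}{p=1}&\multicolumn{2}{c|}{p=2}&\multicolumn{2}{c}{p=3}\\ \hline
(1,-1,0)&P_6=-13&(2,1,2)&P_4=-8&(3,3,4)&P_7=16\\
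(3,3,2)&P_7=-12&(4,5,4)&P_4=8&(5,7,6)&P_4=18\\
(1,0,1)&P_6=-10&(3,2,2)&P_6=16&(4,4,4)&P_6=14\\
(2,0,0)&P_4=-8&(2,2,3)&P_{-6}=16&(3,4,5)&P_5=-13\\
(2,2,2)&P_7=-12&(4,4,3)&P_5=12&(5,6,5)&P_4=14\\
(3,2,1)&P_6=10&(3,4,4)&P_{-5}=12&(4,6,6)&P_4=8
\end{array}
\]
This excludes all cases.
\end{proof}

\section{A Construction for the Upper Bound}

The upper bound in \cite{bmr} comes from the uniform measure on a translate of the unit circle. For polynomials with zeros outside that circle, the inequality required in Proposition \ref{sos} is strict. We use this room to move mass onto small circles around the conjugates of $\zeta_{10}$, $\zeta_{14}$ and $\beta$.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\mu_0$ be the uniform probability measure on $|z-\frac14|=1$. For $i=1,2,3$, let $\gamma_i$, $q_i$ and $c_i$ be as in the table below, and write $Q_i=Q_{\gamma_i}$ and $d_i=\deg Q_i$. Let $\mu_i$ be the mean, over the zeros $z'$ of $Q_i$, of the uniform probability measures on the circles $|z-z'|=q_i|z'|$. We will verify the last three columns.
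\[
\begin{array}{c|ccc|ccc}
i&\gamma_i&q_i&c_i&\int\log|Q_i|\,d\mu_0&\int\log|Q_i|\,d\mu_i&\int g\,d\mu_i\\ \hline
1&\zeta_{10}&0.14&0.25&>0.196&>-0.760&<-0.2009\\
2&\zeta_{14}&0.06&0.26&>0.317&>-1.192&<-0.1568\\
3&\beta&0.12&0.69&>0.218&>-0.312&<-0.1524
\end{array}
\]
Since $\gamma_i$ is a unit, Jensen's formula gives
\[
\int\log|Q_i|\,d\mu_0=\sum_{z'}\log^+\left|z'-\tfrac14\right|,\qquad
\int\log|Q_i|\,d\mu_i\geq\log\left(q_i|\disc Q_i|^{1/d_i}\right).
\]
The numbers $|\disc Q_i|^{1/d_i}$ are $5^{3/4}$, $7^{5/6}$ and $6.10\dots$, where we use \eqref{zeros} for $\beta$. This gives the first two of the three columns.

On a circle $|z-z'|=t$ for which the smaller of $|z'|$ and $t$ is $q\leq\frac14$ times the larger one, say $M$, the mean of $|z|^{2/3}$ is
\[
M^{2/3}\sum_{n\geq0}\binom{1/3}{n}^2q^{2n}\leq M^{2/3}(1+0.112q^2)
\]
by Parseval's identity. Moreover $\int\log|z|\,d\mu_i=0$ for $0\leq i\leq3$. By Proposition \ref{approx} (i), we obtain
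\[
\int g\,d\mu_0\leq21.72\cdot\frac{0.112}{16}-\frac{0.997}4+0.0006<-0.0966
\]
and, for $i\geq1$,
\[
\int g\,d\mu_i\leq21.72\left((1+X(\gamma_i))(1+0.112q_i^2)-1\right)-0.997m_i+0.0006 .
\]
Here $m_i=\frac14,\frac16,\frac14$ is the mean of the zeros of $Q_i$. Since $X(\zeta_n)=0$ and $X(\beta)<0.002812$, this gives the last column.

Now consider the probability measure
\[
\mu=\tfrac5{11}(\mu_0+c_1\mu_1+c_2\mu_2+c_3\mu_3),
\]
which is invariant under complex conjugation. It suffices to check the condition of Proposition \ref{sos} for irreducible $P\in\Z[z]$ of positive degree. Jensen's formula shows that $\int\log|P|\,d\mu_0\geq0$. For $P\neq\pm Q_i$, subharmonicity gives
\[
\int\log|P|\,d\mu_i\geq\frac1{d_i}\log|\Res(Q_i,P)|\geq0 .
\]
For $P=\pm Q_i$, the table shows that $\int\log|P|\,d(\mu_0+c_i\mu_i)>0$. So the proposition applies. Finally,
\[
\int g\,d\mu<-\tfrac5{11}(0.0966+0.25\cdot0.2009+0.26\cdot0.1568+0.69\cdot0.1524)<-0.133,
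\]
and therefore
\begin{equation}\label{essup}
\hess<h_*-0.133/N<-0.74862296 .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary \ref{roots}]
The first claim is contained in Theorem \ref{gaps}. The trace of $\zeta_n$ is the value of the M\"obius function at $n$. Hence $s/d\leq\frac18$ for $n\notin\{1,6,10,14\}$, and \eqref{unit} gives $H(\zeta_n)>-0.126$. The second claim now follows from \eqref{essup}.
\end{proof}

\end{document}
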